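\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\low}{\mathrm{low}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

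\begin{document}
\title{Non-unitary certificates for real reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we locate the $K$-types that detect non-unitarity for real reductive groups. For every connected linear group, we prove the conjecture of Wong and Zhang that a fundamental representation with infinitesimal character outside the fundamental parallelepiped is non-unitary up to level $\fp$. For every connected group, we give an explicit finite set of $K$-types, independent of the infinitesimal character, which decides unitarity. As a consequence, the unitary dual of a complex simple group is reduced to the lowest $K$-types whose coordinates are smaller than the largest coefficient of the highest root. We also prove that the special unipotent representations of $U(p,q)$ are fundamental.
\end{abstract}

\maketitle

\section{Introduction}
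To classify the unitary dual of a real reductive group $G$, one has to construct the unitary $(\fg,K)$-modules, and to show that every other Hermitian module has an indefinite form. The second task is usually done by exhibiting a \emph{non-unitary certificate}, i.e.\ a $K$-type on which the form has the wrong sign. For a single module of a linear group, this can be done by the algorithm of \cite{ALTV20}. For a classification, one needs to know in advance where to look.

\medskip
We first recall what is known. Vogan's signature theorem \cite{V84} bounds a certificate in terms of the infinitesimal character. Much smaller certificates were found in the course of the classifications for $GL(n)$ \cite{V86}, for complex classical groups \cite{B89}, and for spherical representations of split classical groups \cite{B10}. In their work on $U(n,2)$, Wong and Zhang \cite{WZ24} proposed a strategy for all $G$: find the certificates of the \emph{fundamental} representations, and carry them to all other representations by bottom layer arguments. Its first step is Conjecture \ref{conj-main} below, which Wong had proved for $U(p,q)$ \cite{W22}. That conjecture refines the fundamental parallelepiped (FPP) conjecture, which was proved for complex groups by Dong and Wong \cite{DW24}, and in general by Davis and Mason-Brown \cite{DM24}; see also \cite{M26}. Davis and Mason-Brown show that the form is indefinite on the lowest piece of the Hodge filtration. This gives the non-unitarity predicted by Conjecture \ref{conj-main}, but not the certificate, since that piece can be arbitrarily large.

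\medskip
We have two main results. Firstly, we prove Conjecture \ref{conj-main} for all connected linear groups (Corollary \ref{cor-main}). More precisely, the conclusion of the FPP theorem already holds if the form is definite on one lowest $K$-type $\mu$ and on the $K$-types in $\mu\otimes\fp$ (Theorem \ref{thm-levelp}). We follow \cite{DM24} in multiplying sections of Hodge sheaves by sections of a line bundle. The new ingredient is that this multiplication is surjective (Proposition \ref{prop-surj}).

\smallskip
Secondly, we prove a result in the opposite direction, for all connected groups and all infinitesimal characters. If the form is definite on the $K$-types which are, at each simple root, either fundamental or not far beyond $\mu$, then the module is unitary (Theorem \ref{thm-test}). The proof uses no classification. It propagates positivity from small $K$-types to large ones by Lyapunov's stability argument.

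\smallskip
The second result is strongest for complex simple groups. There it suffices to test the $K$-types in the convex hull of the Weyl group orbit of $\mu+\varpi+\varpi^*$, where $\varpi$ is a longest fundamental weight (Theorem \ref{thm-complex}). For instance, twenty nontrivial $K$-types decide the unitarity of every spherical representation of $E_8(\mathbb{C})$. It follows that the unitary dual is reduced, by unitary induction, to the lowest $K$-types with $\ip{\mu}{\alpha^\vee}<N_G$ for all simple roots $\alpha$, where $N_G\le 6$ is the largest coefficient of the highest root (Theorem \ref{thm-reduction}). In the classical types this gives a uniform proof of reductions of the kind found in \cite{V86} and \cite{B89}. To our knowledge it is new for $F_4$, $E_6$, $E_7$ and $E_8$. Except in types $F_4$, $E_7$ and $E_8$, it is a reduction to fundamental representations. We do not prove the corresponding reduction for $U(p,q)$, conjectured in \cite[Section 4.5]{WZ24}.

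\medskip
The paper is organized as follows. Section \ref{sec-prelim} fixes notation and states the results that we quote. Section \ref{sec-levelp} proves Conjecture \ref{conj-main}. Section \ref{sec-test}, which is independent of it, gives the unitarity test, and Section \ref{sec-complex} applies the test to complex groups. In Section \ref{sec-unip}, we prove the conjecture of \cite[Section 6]{WZ24} on special unipotent representations of $U(p,q)$.

\section{Preliminaries}\label{sec-prelim}
Let $G$ be a connected real reductive group, with Cartan involution $\theta$, maximal compact subgroup $K$, and complexified Cartan decomposition $\fg=\fk+\fp$. Our statements are unchanged by restricting to the derived group and by passing to a finite cover. So we assume that $G$ is semisimple with finite center, and that every finite-dimensional $\fg$-module is a $G$-module. If $G$ is linear, we take it to be a real form of a simply connected complex group.

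A module is {\bf Hermitian} if it has a nondegenerate invariant Hermitian form. We say that the form is definite (or positive) on a set of $K$-types if it is so on the sum of their isotypic components.

\subsection{Weights and $K$-types}\label{subsec-weights}
Let $\mathfrak{t}$ be a Cartan subalgebra of $\fk$, and let $\fh$ be its centralizer in $\fg$. We write $W$ for the Weyl group of $(\fg,\fh)$, and use the Killing form on the real span of the roots. Weights of $\mathfrak{t}$ are regarded as $\theta$-fixed weights of $\fh$, so the restriction of $x$ to $\mathfrak{t}$ is $\bar x:=(x+\theta x)/2$. We only use $\theta$-stable positive systems, and we identify their dominant chambers by means of $W$. The fundamental weights are denoted $\varpi_\alpha$. For $\xi$ dominant integral, $E_\xi$ is the irreducible $\fg$-module with highest weight $\xi$, and $\xi^*$ is the highest weight of its dual.

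Write $x\preceq y$ if $x$ lies in the convex hull of $Wy$, and $x\prec y$ if moreover $|x|<|y|$. For $x$ and $y$ dominant, $x\preceq y$ means that $y-x$ is a nonnegative combination of simple roots. If $x\preceq x'$ and $y\preceq y'$ with $x'$ and $y'$ dominant, then
\begin{equation}\label{eq-order}
x+y\preceq x'+y',\qquad \ip{x}{y}\le\ip{x'}{y'},\qquad \bar x\preceq \overline{x'}.
\end{equation}

\begin{lemma}\label{lem-corner}
If $x$ and $y$ are dominant and $x\not\preceq y$, then some simple root $\alpha$ satisfies both $\ip{x-y}{\alpha}>0$ and $\ip{x-y}{\varpi_\alpha}>0$.
\end{lemma}
\begin{proof}
Write $x-y=u-v$, where $u\neq0$ and $v$ are nonnegative combinations of disjoint sets of simple roots. Then $\ip{x-y}{u}\ge|u|^2>0$, so a simple root occurring in $u$ will do.
\end{proof}

Fix a positive system for $\fk$, with half sum $\rho_c$, and identify a $K$-type $V_\tau$ with its highest weight $\tau$. Choose a positive system for $\fg$ making $\tau+2\rho_c$ dominant, with half sum $\rho$. Vogan's parameter $\lambda_a(\tau)$ is the dominant weight nearest to $\tau+2\rho_c-\rho$ \cite[Corollary 2.4]{SRV98}. It is $\theta$-fixed, and
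\begin{equation}\label{eq-lambda}
\tau+2\rho_c-\rho=\lambda_a(\tau)-\sum_{\alpha\ \mathrm{simple}}c_\alpha\alpha,\qquad c_\alpha\ge0,\quad c_\alpha\ip{\lambda_a(\tau)}{\alpha}=0.
\end{equation}
The {\bf lowest $K$-types} of a module are those which minimize $|\tau+2\rho_c|$.

For an irreducible root system, put $\omega:=\varpi+\varpi^*$, where $\varpi$ is a longest fundamental weight. Its coefficients in the simple roots, in Bourbaki's numbering, are as follows.
\begin{equation}\label{eq-table}
\begin{array}{c|l||c|l}
A_n&\min(i,n+1-i),\ 1\le i\le n& G_2&6,4\\
B_n&2,4,\dots,2n-2,2n-2& F_4&6,12,16,8\\
C_n&2,4,\dots,2n-2,n& E_6&4,6,8,12,8,4\\
D_n&2,4,\dots,2n-4,n-2,n-2& E_7&8,12,16,24,18,12,6\\
&& E_8&20,30,40,60,48,36,24,12
\end{array}
\end{equation}
In general, let $\omega$ be the sum of these weights over the simple factors. It is fixed by all diagram automorphisms, and the inverse Cartan matrices show that
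\begin{equation}\label{eq-omega}
\varpi_\alpha+\varpi_\alpha^*\preceq\omega\qquad\text{for every simple root }\alpha.
\end{equation}

\subsection{Fundamental representations}
The following notions are from \cite{W22} and \cite{WZ24}. Let $X$ be an irreducible Hermitian $(\fg,K)$-module with real infinitesimal character $\Lambda$, which we take to be dominant. Then $X$ is {\bf fundamental} if its lowest $K$-types $\mu$ satisfy $\ip{\lambda_a(\mu)}{\alpha^\vee}\le1$ for all simple roots $\alpha$. It is {\bf non-unitary up to level $\fp$} if its form is indefinite on the set consisting of the lowest $K$-types $\mu$ and the $K$-types in the tensor products $\mu\otimes\fp$.

\begin{conjecture}[{\cite[Section 2.5]{WZ24}}]\label{conj-main}
If $X$ is fundamental and $\ip{\Lambda}{\alpha^\vee}>1$ for some simple root $\alpha$, then $X$ is non-unitary up to level $\fp$.
\end{conjecture}

\subsection{Hodge filtrations}\label{subsec-hodge}
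We use the conventions of \cite[Section 2]{DM24}. Let $\cB$ be the flag variety of $\fg$. For $\xi$ dominant integral, $\Gamma(\cO(\xi))=E_\xi$. The sheaf $\cD_{\xi+\rho}$ acts on $\cO(\xi)$, so a $\cD_\Lambda$-module has twist $\Lambda-\rho$. For a twisted mixed Hodge module $\cN$, let $\cN_\low$ be the lowest nonzero piece of its Hodge filtration $F_\bullet\cN$. Its formation commutes with tensoring by line bundles, with smooth pullback, and with external products. We need the following vanishing theorem.

\begin{enumerate}
\item[(H1)] \cite[Theorem 1.2 and Section 4]{DV23} If $Y$ is smooth and projective, and the twist of $\cN$ is an ample real divisor class, then $H^i(Y,\Omega_Y^{\mathrm{top}}\otimes\cN_\low)=0$ for $i>0$.
\end{enumerate}

Now let $X$ be irreducible and Hermitian, with real dominant infinitesimal character $\Lambda$. Then $X=\Gamma(\cM)$, where the $\cD_\Lambda$-module $\cM$ is the intermediate extension of an equivariant twisted local system on a $K_{\mathbb{C}}$-orbit $Q\subset\cB$. It underlies a Hodge module, and one puts $F_pX=\Gamma(F_p\cM)$. Along $Q$, the sheaf $\cM_\low$ is a vector bundle on $Q$.

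Each Borel subalgebra $\mathfrak{b}_x$, $x\in Q$, contains a $\theta$-stable Cartan subalgebra $\fh_x$. We identify the weights of $\fh_x$ with abstract weights by means of $\mathfrak{b}_x$, and write $\theta_x$ for the resulting action of the Cartan involution.

\begin{enumerate}
\item[(H2)] \cite[Theorems 1.8 and 1.9]{DV23}, \cite[Section 2.3]{DM24} The weight $\Lambda$ is fixed by the diagram automorphism $\theta$. The action of $\theta$ on $\cB$ lifts to an involution of $\cM$ which commutes with $K$ and preserves $F_\bullet\cM$. Up to one overall sign, the signature of the form on the multiplicity space of each $K$-type $\tau$ is
\[\sum_p(-1)^p\operatorname{tr}\bigl(\theta\mid\operatorname{Hom}_K(V_\tau,\operatorname{Gr}^F_pX)\bigr).\]
\item[(H3)] \cite{DV22} If $G$ is linear, the lowest $K$-types of $X$ lie in $\Gamma(\cM_\low)$.
\item[(H4)] \cite[Section 2.2]{DM24} If $x\in Q$ and $\fq\supset\mathfrak{b}_x$ is a $\theta$-stable parabolic subalgebra, then $X$ is cohomologically induced from $\fq$, in the weakly good range.
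\item[(H5)] If $\mu$ is a lowest $K$-type of $X$, then $\lambda_a(\mu)$ is $W$-conjugate to $(\Lambda+\theta_x\Lambda)/2$. This is part of the comparison between the Beilinson--Bernstein and Vogan classifications \cite{HMSW87}, \cite[Chapter 6]{V81}.
\end{enumerate}

Only one consequence of the formula in (H2) will be used. If the form is definite on a set of $K$-types, then $\theta$ acts by a single scalar on the part of $\Gamma(\cM_\low)$ belonging to these $K$-types.

\section{Non-unitarity up to level $\fp$}\label{sec-levelp}

\subsection{Multiplication on the lowest Hodge piece}
The group $K$ plays no role in this subsection. We descend along Bott--Samelson divisors, a method familiar from Kumar's work on tensor products \cite{K88}.

\begin{proposition}\label{prop-surj}
Let $\Lambda'$ be a dominant real weight and $\xi$ a dominant integral weight. Assume that $\ip{\Lambda'}{\alpha}>0$ for every simple root $\alpha$ with $\ip{\xi}{\alpha}>0$. Let $\cM'$ be a mixed Hodge $\cD_{\Lambda'}$-module, and put $\cF'=\cM'_\low$. Then the multiplication map
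\[m:\Gamma(\cF')\otimes E_\xi\longrightarrow\Gamma(\cF'\otimes\cO(\xi))\]
is surjective.
\end{proposition}

\begin{proof}
\noindent\underline{\it Step 1: Reduction to a vanishing statement.}
Choose a reduced expression $s_1\cdots s_N$ of the longest element of $W$, such that $s_1\cdots s_n$ is the longest element of the stabilizer of $\xi$. Let $\alpha_i$ be the simple root of $s_i$. For $0\le l\le N$, put
\[Y_l=\{(b_0,\dots,b_l)\in\cB^{l+1}\mid b_{i-1}\text{ and }b_i\text{ are equal or in relative position }s_i\}.\]
Let $p_i:Y_l\to\cB$ be the projections, and let $D_i$ be the divisor $b_{i-1}=b_i$. The map $p_0$ is locally trivial, compatibly with the $D_i$. Its fibers are Bott--Samelson varieties, on which the $D_i$ have normal crossings. The divisor $D_l$ is a copy of $Y_{l-1}$. So the sheaves $\cG_l=p_0^*\cF'\otimes p_l^*\cO(\xi)$ fit into exact sequences
\[0\to\cG_l(-D_l)\to\cG_l\to\cG_{l-1}\to0.\]

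For $l=N$, each fiber of $p_0$ maps birationally onto $\cB$ under $p_N$. By the K\"unneth formula, $p_{0*}\cG_N=\cF'\otimes E_\xi$. For $l\le n$, we have $p_l^*\cO(\xi)=p_0^*\cO(\xi)$, and so $p_{0*}\cG_l=\cF'\otimes\cO(\xi)$. Thus $m$ is the restriction map $\Gamma(\cG_N)\to\Gamma(\cG_n)$, and it suffices to prove
\begin{equation}\label{eq-vanish}
H^1(Y_l,\cG_l(-D_l))=0\qquad(n<l\le N).
\end{equation}

\smallskip
\noindent\underline{\it Step 2: A twisted Hodge module on $Y_l$.}
We write weights for the classes of the corresponding line bundles. For any real weight $\nu$,
\begin{equation}\label{eq-divisor}
\ip{\nu}{\alpha_i^\vee}D_i=p_{i-1}^*\nu-p_i^*(s_i\nu).
\end{equation}
The $\mathbb{P}^1$-bundle $Y_l\to Y_{l-1}$ has relative canonical class $-p_l^*\alpha_l$. Using \eqref{eq-divisor} with $\nu=\rho$, it follows by induction that the canonical class of $Y_l$ is $-p_0^*\rho-p_l^*\rho-\sum_{i\le l}D_i$.

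Let $c_1,\dots,c_{l-1}$ be numbers in $(0,1)$, and let $f_i$ be the canonical section of $\cO(D_i)$. Restrict $p_0^*(\cM'\otimes\cO(\rho))\otimes p_l^*\cO(\xi+\rho)$ to the complement of $\bigcup_{i<l}D_i$, multiply by $\prod_{i<l}f_i^{c_i}$, and take the direct image, as in \cite[Section 3]{DV23}. The result is a mixed Hodge module $\cN$ on $Y_l$ with twist
\[A=p_0^*\Lambda'+p_l^*(\xi+\rho)+\sum_{i<l}c_iD_i.\]
Locally, $\cN$ is the external product of $\cM'$, a structure sheaf, and the one-variable modules $\cO[z^{-1}]z^{c_i}$. The lowest Hodge piece of the latter is $\cO z^{c_i-1}$. Therefore
\[\cN_\low=p_0^*(\cF'\otimes\cO(\rho))\otimes p_l^*\cO(\xi+\rho)\otimes\cO\Bigl(\sum_{i<l}D_i\Bigr),\qquad \Omega_{Y_l}^{\mathrm{top}}\otimes\cN_\low=\cG_l(-D_l).\]
By (H1), the vanishing \eqref{eq-vanish} holds if the $c_i$ can be chosen so that $A$ is ample.

\smallskip
\noindent\underline{\it Step 3: Choice of the $c_i$.}
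If $l=1$, then $n=0$, so $\Lambda'$ is regular and $A$ is ample. Suppose that $l>1$. For small $\epsilon>0$, put $\zeta_{l-1}=\epsilon\rho$, and $\zeta_i=\epsilon^2\rho$ for $1\le i<l-1$. Define
\[\nu_i=-\sum_{k=i}^{l-1}s_i\cdots s_k\zeta_k,\qquad c_i=\ip{\nu_i}{\alpha_i^\vee}=\sum_{k=i}^{l-1}\ip{\zeta_k}{s_k\cdots s_{i+1}\alpha_i^\vee}.\]
Since $s_i\cdots s_k$ is reduced, every term of the last sum is positive. So $0<c_i<1$ for small $\epsilon$. With $\nu_l=0$, we have $s_i\nu_i=\nu_{i+1}-\zeta_i$, and \eqref{eq-divisor} gives
\[A=p_0^*(\Lambda'+\nu_1)+\sum_{i=1}^{l-1}p_i^*\zeta_i+p_l^*(\xi+\rho).\]
Here $\nu_1=-\epsilon w\rho+O(\epsilon^2)$, with $w=s_1\cdots s_{l-1}$.

Let $\beta$ be a simple root orthogonal to $\Lambda'$. By hypothesis it is orthogonal to $\xi$. Since $l-1\ge n$, the root $w^{-1}\beta$ is negative, so $\ip{\nu_1}{\beta}>0$ for small $\epsilon$. Hence $\Lambda'+\nu_1$ is regular and dominant for small $\epsilon$. So $A$ is the restriction of an ample class on $\cB^{l+1}$.
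\end{proof}

\subsection{General case}
\begin{theorem}\label{thm-levelp}
Let $X$ be an irreducible Hermitian $(\fg,K)$-module with real dominant infinitesimal character $\Lambda$, and let $S$ be the set of simple roots with $\ip{\Lambda}{\alpha^\vee}>1$. Let $\mu$ be a $K$-type occurring in $\Gamma(\cM_\low)$; if $G$ is linear, $\mu$ may be any lowest $K$-type.

Suppose that the form is definite on the set consisting of $\mu$ and the $K$-types in $\mu\otimes\fp$. Then $X$ is cohomologically induced in the good range from a $\theta$-stable parabolic subalgebra $\fq$, whose Levi factor has as simple roots the complement of $S$.
\end{theorem}

\begin{proof}
The assertion on lowest $K$-types is (H3). Put $\xi=\sum_{\alpha\in S}\varpi_\alpha$ and $\cF=\cM_\low$. Then $\cF'=\cF\otimes\cO(-\xi)$ is the lowest Hodge piece of a $\cD_{\Lambda-\xi}$-module, and $\Lambda'=\Lambda-\xi$ satisfies the hypothesis of Proposition \ref{prop-surj}. So
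\[m:\Gamma(\cF')\otimes E_\xi\longrightarrow\Gamma(\cF)\]
is surjective.

By (H2), the diagram automorphism $\theta$ fixes $\Lambda$, and hence $\xi$. So the action of $\theta$ on $\cB$ lifts to an involution of $\cO(\xi)$, and then to one of $\cF'$. With these lifts, $m$ is equivariant for the compact group $K\times\{1,\theta\}$. On $E_\xi$, the involution $\theta$ anticommutes with the action of $\fp$.

By (H2) and the hypothesis, $\theta$ acts by a single scalar $\varepsilon=\pm1$ on the part of $\Gamma(\cF)$ belonging to $\mu$ and to the $K$-types in $\mu\otimes\fp$. Let $V\subset\Gamma(\cF)$ be a copy of $V_\mu$. Choose a $K\times\{1,\theta\}$-equivariant map $\iota:V\to\Gamma(\cF')\otimes E_\xi$ with $m\circ\iota=\mathrm{id}$, and define
\[\Phi:\fp\otimes V\longrightarrow\Gamma(\cF),\qquad \Phi(y\otimes v)=m\bigl((1\otimes y)\,\iota(v)\bigr).\]
The map $\Phi$ is $K$-equivariant, and $\theta$ acts on its image by $-\varepsilon$. Hence $\Phi=0$.

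Take $0\ne v\in V$. An intermediate extension has no sections supported on the boundary, so $v(x)\neq0$ for some $x\in Q$. The evaluation map from $E_\xi$ to the fiber of $\cO(\xi)$ at $x$ is $\mathfrak{b}_x$-equivariant, and $\fh_x$ acts on that fiber by $\xi$. Therefore
\[0=\Phi(y\otimes v)(x)=\xi(y)\,v(x)\qquad(y\in\fh_x\cap\fp).\]
This means that $\theta_x\xi=\xi$. So the parabolic subalgebra $\fq\supset\mathfrak{b}_x$ defined by $\xi$ is $\theta$-stable, and $X$ is cohomologically induced from it by (H4). Every positive root $\beta$ outside the Levi factor involves a root of $S$. Thus $\ip{\Lambda}{\beta^\vee}>1$, and the induction is in the good range.
\end{proof}

\subsection{Fundamental cases}
\begin{corollary}\label{cor-main}
Conjecture \ref{conj-main} holds for every connected linear real reductive group.
\end{corollary}
\begin{proof}
Suppose that $S\ne\emptyset$ and that the form is definite up to level $\fp$. Take $x$ and $\fq$ as in the proof of Theorem \ref{thm-levelp}. The set $R$ of positive roots outside the Levi factor is $\theta_x$-stable, and $\ip{\Lambda}{\beta^\vee}>1$ for $\beta\in R$. So $\lambda=(\Lambda+\theta_x\Lambda)/2$ also satisfies $\ip{\lambda}{\beta^\vee}>1$ for $\beta\in R$.

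The Weyl group of the Levi factor preserves $R$. Conjugating by it, we obtain a dominant weight which exceeds $1$ on the coroots of $S$. By (H5), this weight is $\lambda_a(\mu)$. So $X$ is not fundamental.
\end{proof}

\begin{remark}
Linearity is used only through (H3). For nonlinear groups, Theorem \ref{thm-levelp} applies to every $K$-type of the lowest Hodge piece.
\end{remark}

\section{A unitarity test}\label{sec-test}
In this section, $X$ is an irreducible Hermitian $(\fg,K)$-module with arbitrary infinitesimal character, and $G$ need not be linear.

\subsection{The Casimir operator on a tensor product}\label{subsec-casimir}
Let $E=E_\xi$. Give $E^*$ an inner product invariant under the compact form $\fk_0+i\fp_0$, and give $X\otimes E^*$ the product Hermitian form $(\ ,\ )$. Choose bases $\{x_i\}$ of $\fk_0$ and $\{y_j\}$ of $\fp_0$ which are orthonormal for minus and plus the Killing form respectively. On $X\otimes E^*$, put
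\[T=T_\fk+T_\fp,\qquad T_\fk=\sum_i x_i\otimes x_i,\qquad T_\fp=-\sum_j y_j\otimes y_j.\]
If $\Omega$ is the Casimir element of $\fg$, and $\Omega_\Delta$ is its diagonal action, then
\begin{equation}\label{eq-casimir}
2T=\Omega\otimes1+1\otimes\Omega-\Omega_\Delta.
\end{equation}
So $T$ commutes with $\fg$ and $K$, while $T_\fk$ and $T_\fp$ commute with $K$. All the $x_i$ and $y_j$ are skew-adjoint on $X$. On $E^*$, the $x_i$ are skew-adjoint and the $y_j$ are self-adjoint. Hence
\begin{center}
$T_\fk$ is self-adjoint and $T_\fp$ is skew-adjoint for $(\ ,\ )$.
\end{center}

For a $K$-type $\tau'$, let $U(\tau')$ be the $\tau'$-isotypic component of $X\otimes E^*$. It is the orthogonal sum of the {\bf blocks} $U(\tau')\cap(X[\sigma]\otimes E[\phi]^*)$, where brackets denote isotypic components. If the block $(\sigma,\phi)$ is nonzero, then $\sigma$ occurs in $\tau'\otimes\phi$. In particular, $U(\tau')$ is finite-dimensional.

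Put $c(\tau)=\ip{\tau}{\tau+2\rho_c}$. By the analogue of \eqref{eq-casimir} for $\fk$, and since $c(\sigma)\le c(\tau'+\phi)$, the operator $T_\fk$ acts on this block by the scalar
\begin{equation}\label{eq-block}
\tfrac12\bigl(c(\sigma)+c(\phi)-c(\tau')\bigr)\le\ip{\tau'+2\rho_c+\phi}{\phi}.
\end{equation}
Equality holds if $\sigma=\tau'+\phi$.

\begin{lemma}\label{lem-blocks}
Suppose that $\tau'+2\rho_c\preceq\zeta$, with $\zeta$ dominant. Then every nonzero block $(\sigma,\phi)$ of $U(\tau')$ satisfies $\sigma+2\rho_c\preceq\zeta+\bar\xi$ and $T_\fk\le\ip{\zeta+\bar\xi}{\bar\xi}$.
\end{lemma}
\begin{proof}
Both $\phi$ and $\sigma-\tau'$ are weights of $\mathfrak{t}$ in $E$, so they are $\preceq\bar\xi$. Now apply \eqref{eq-order} and \eqref{eq-block}.
\end{proof}

The next result bounds the spectrum of $T$ on all of $X\otimes E^*$, assuming positivity only near one $K$-type.

\begin{proposition}\label{prop-spectrum}
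Let $\mu$ be a $K$-type of $X$, and suppose that $\mu+2\rho_c\preceq\zeta$ with $\zeta$ dominant. If the form on $X$ is positive on the $K$-types in $\mu\otimes E^*\otimes E$, then every eigenvalue $z$ of $T$ satisfies
\[\operatorname{Re}z\le\ip{\zeta+\bar\xi+\bar\xi^*}{\bar\xi}.\]
\end{proposition}
\begin{proof}
The eigenspace $X'$ is a nonzero submodule of $X\otimes E^*$. By adjunction there is a nonzero map $X'\otimes E\to X$, which is onto because $X$ is irreducible. So $X'$ contains a $K$-type $\tau'$ occurring in $\mu\otimes E^*$, and $\tau'+2\rho_c\preceq\zeta+\bar\xi^*$.

By hypothesis, $(\ ,\ )$ is positive definite on $U(\tau')$. For an eigenvector $u\in U(\tau')$, we have $\operatorname{Re}z\cdot(u,u)=(T_\fk u,u)$. Lemma \ref{lem-blocks} now gives the bound.
\end{proof}

\subsection{Propagation of positivity}
\begin{definition}
Let $\tau$ be a $K$-type, with a positive system making $\tau+2\rho_c$ dominant. A nonzero dominant integral weight $\xi$ is {\bf removable} from $\tau$ if $\tau'=\tau-\bar\xi$ satisfies the following:
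\begin{itemize}
\item $\tau'$ is dominant for $\fk$, and $\tau'+2\rho_c$ is dominant for $\fg$;
\item $\ip{\tau'+2\rho_c}{\alpha}>0$ for every simple root $\alpha$ with $\ip{\xi}{\alpha}>0$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem-removable}
Put $a=\ip{\tau+2\rho_c}{\xi}$ and $\tau'=\tau-\bar\xi$.
\begin{enumerate}
\item[(a)] Suppose that $\xi\ne0$ is a sum of distinct fundamental weights $\varpi_\alpha$, each with $\ip{\lambda_a(\tau)}{\alpha^\vee}>1$. Then $\xi$ is removable from $\tau$, and $a=\ip{\lambda_a(\tau)+\rho}{\xi}$.
\item[(b)] Suppose that $\xi$ is removable from $\tau$. Then $T_\fk\le a$ on every block of $U(\tau')$. The $K$-type $\bar\xi$ occurs once in $E$, and $T_\fk=a$ on the block $(\tau,\bar\xi)$, which is nonzero if $\tau$ occurs in $X$. Every other nonzero block $(\sigma,\phi)$ has $\sigma+2\rho_c\prec\tau+2\rho_c$.
\end{enumerate}
\end{lemma}
\begin{proof}
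(a) Let $\alpha$ be a simple root not orthogonal to $\bar\xi$. Since $\lambda_a(\tau)$ is $\theta$-fixed, $\ip{\lambda_a(\tau)}{\alpha^\vee}>1$. So $c_\alpha=0$ in \eqref{eq-lambda}. This gives the formula for $a$, and also $\ip{\tau+2\rho_c}{\alpha^\vee}>2$. Hence $y=\tau+2\rho_c-2\bar\xi$ is dominant, and positive on every such $\alpha$. The same is then true of $\tau'+2\rho_c=y+\bar\xi$.

Let $\beta$ be a simple root of $\fk$. It is the restriction of a positive root, so $k=\ip{\bar\xi}{\beta^\vee}$ is a nonnegative integer. If $k>0$, then $0<\ip{y}{\beta^\vee}=\ip{\tau}{\beta^\vee}+2-2k$, and therefore $\ip{\tau}{\beta^\vee}\ge2k-1\ge k$. So $\tau'$ is dominant for $\fk$.

(b) Lemma \ref{lem-blocks} with $\zeta=\tau'+2\rho_c$ gives $T_\fk\le a$ and $\sigma+2\rho_c\preceq\tau+2\rho_c$. If $\eta\ne\xi$ is a weight of $E$, then $\xi-\eta$ involves a simple root not orthogonal to $\xi$. So $\ip{\zeta}{\bar\eta}<\ip{\zeta}{\bar\xi}$. Since $|\bar\eta|\le|\bar\xi|$, we get $|\zeta+\bar\eta|<|\zeta+\bar\xi|$.

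In particular, the $\bar\xi$-weight space of $\mathfrak{t}$ in $E$ is the highest weight line, which generates a copy of $V_{\bar\xi}$. In a nonzero block, $\sigma-\tau'$ is a weight $\bar\eta$ of $V_\phi$. So either $\sigma+2\rho_c\prec\tau+2\rho_c$, or $(\sigma,\phi)=(\tau,\bar\xi)$. In the second case $\tau$ is the Cartan component of $\tau'\otimes\phi$, and equality holds in \eqref{eq-block}.
\end{proof}

The following is an adaptation of Lyapunov's stability argument (cf.\ \cite{OS62}).

\begin{proposition}\label{prop-lyapunov}
Let $\tau$ be a $K$-type of $X$, and let $\xi$ be removable from $\tau$. Suppose that
\begin{itemize}
\item the form on $X$ is positive on all $K$-types $\sigma$ with $\sigma+2\rho_c\prec\tau+2\rho_c$;
\item every eigenvalue of $T$ has real part less than $a=\ip{\tau+2\rho_c}{\xi}$.
\end{itemize}
Then the form is positive on $\tau$.
\end{proposition}
\begin{proof}
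By Lemma \ref{lem-removable}(b), the operator $T_\fk-a$ vanishes on the block $(\tau,\bar\xi)$ of $U(\tau')$. On each of the other blocks it is a nonpositive scalar, and $(\ ,\ )$ is positive definite. Hence $((T_\fk-a)u,u)\le0$ for all $u\in U(\tau')$.

Put $u_t=e^{t(T-a)}u$. Since $T_\fp$ is skew-adjoint,
\[\frac{d}{dt}(u_t,u_t)=2\bigl((T_\fk-a)u_t,u_t\bigr)\le0.\]
The hypothesis on eigenvalues gives $u_t\to0$ as $t\to\infty$. So $(u,u)\ge0$.

The block $(\tau,\bar\xi)$ is the tensor product of $\operatorname{Hom}_K(V_\tau,X)$ with a nonzero positive definite space. So the form on $X[\tau]$ is positive semidefinite. It is nondegenerate, and hence positive definite.
\end{proof}

\subsection{General case}
\begin{theorem}\label{thm-test}
Let $X$ be an irreducible Hermitian $(\fg,K)$-module, and let $\mu$ be any $K$-type of $X$. Let $\mathcal{T}(\mu)$ be the set of $K$-types $\tau$ such that, for every simple root $\alpha$,
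\begin{equation}\label{eq-test}
\ip{\lambda_a(\tau)}{\alpha^\vee}\le1\qquad\text{or}\qquad\ip{\lambda_a(\tau)}{\varpi_\alpha}\le\ip{\lambda_a(\mu)+\omega}{\varpi_\alpha}.
\end{equation}
Then $\mathcal{T}(\mu)$ is finite, and $X$ is unitary if and only if its form is definite on $\mathcal{T}(\mu)$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem-corner}, every $\tau\in\mathcal{T}(\mu)$ has $\lambda_a(\tau)\preceq\lambda_a(\mu)+\omega+\rho$. So $\mathcal{T}(\mu)$ is finite.

Suppose that the form is positive on $\mathcal{T}(\mu)$, but not on $X$. Among the $K$-types on which it is not positive, choose $\tau$ with $|\tau+2\rho_c|$ minimal. Then \eqref{eq-test} fails for some $\alpha$. Put $\xi=\varpi_\alpha$ and $\zeta=\lambda_a(\mu)+\rho$, so that $\mu+2\rho_c\preceq\zeta$ by \eqref{eq-lambda}.

By \eqref{eq-order} and \eqref{eq-omega}, we have $\bar\xi+\bar\xi^*\preceq\omega$. So every $K$-type $\sigma$ in $\mu\otimes E^*\otimes E$ has $\sigma+2\rho_c\preceq\zeta+\omega$. If a simple root $\beta$ has $\ip{\lambda_a(\sigma)}{\beta^\vee}>1$, then \eqref{eq-lambda} gives
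\[\ip{\lambda_a(\sigma)}{\varpi_\beta}=\ip{\sigma+2\rho_c-\rho}{\varpi_\beta}\le\ip{\lambda_a(\mu)+\omega}{\varpi_\beta}.\]
Thus $\sigma\in\mathcal{T}(\mu)$, and Proposition \ref{prop-spectrum} applies. Every eigenvalue $z$ of $T$ therefore satisfies
\[\operatorname{Re}z\le\ip{\lambda_a(\mu)+\rho+\omega}{\xi}<\ip{\lambda_a(\tau)+\rho}{\xi}.\]
By Lemma \ref{lem-removable}(a), $\xi$ is removable from $\tau$, and the right-hand side is $a$. So the form is positive on $\tau$ by Proposition \ref{prop-lyapunov}. This is a contradiction.
\end{proof}

\begin{example}
Let $G=U(p,q)$, and partition the $\lambda_a$-datum of $\tau$ into fundamental data as in \cite[Section 2.5]{WZ24}. Condition \eqref{eq-test} concerns only the breaks between consecutive data. If there are $k$ entries before a break, their sum may exceed the sum of the $k$ largest entries of $\lambda_a(\mu)$ by at most $\min(k,p+q-k)$.
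\end{example}

\section{Unitary dual of complex groups}\label{sec-complex}
Let $G$ be a complex simple group, regarded as a real group. In this section, roots, fundamental weights, $\preceq$ and $\omega$ refer to the root system of $K$. On weights of $\mathfrak{t}$, the order $\preceq$ agrees with that of Section \ref{subsec-weights}.

Let $\xi$ be the highest weight of the holomorphic representation $E$ of $G$ with $E|_K=V_{\varpi_\alpha}$. Then $\bar\xi=\varpi_\alpha$. If $\tau'$ is dominant for $K$, then $\tau'+2\rho_c$ is regular and dominant for $\fg$. Therefore
\begin{equation}\label{eq-complexremovable}
\xi\text{ is removable from }\tau\quad\Longleftrightarrow\quad\ip{\tau}{\alpha^\vee}\ge1.
\end{equation}

\subsection{Non-unitary certificates}
\begin{theorem}\label{thm-complex}
Let $X$ be an irreducible Hermitian module for a complex simple group, with lowest $K$-type $\mu$.
\begin{enumerate}
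\item[(a)] $X$ is unitary if and only if its form is definite on the $K$-types $\tau\preceq\mu+\omega$.
\item[(b)] If $\mu=0$, then $X$ is unitary if and only if its form is definite on the $K$-types $\tau$ such that
\[\ip{\tau}{\varpi_\alpha}\le2|\varpi_\alpha|^2\qquad\text{for every simple root $\alpha$ with }\ip{\tau}{\alpha}\ne0.\]
\end{enumerate}
\end{theorem}
\begin{proof}
In each case, suppose that the form is positive on the stated set, but not on $X$. Among the $K$-types on which it is not positive, choose $\tau$ with $|\tau|$ minimal. If $\sigma+2\rho_c\prec\tau+2\rho_c$, then $\sigma\preceq\tau$ and $\sigma\ne\tau$, so $|\sigma|<|\tau|$. Thus the first hypothesis of Proposition \ref{prop-lyapunov} holds.

(a) Since $\tau\not\preceq\mu+\omega$, Lemma \ref{lem-corner} gives a simple root $\alpha$ with $\ip{\tau}{\alpha^\vee}\ge1$ and $\ip{\tau}{\varpi_\alpha}>\ip{\mu+\omega}{\varpi_\alpha}$. Take $E$ as in \eqref{eq-complexremovable}. The $K$-types in $\mu\otimes E^*\otimes E$ are $\preceq\mu+\omega$, so the form is positive on them. Proposition \ref{prop-spectrum}, with $\zeta=\mu+2\rho_c$, gives
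\[\operatorname{Re}z\le\ip{\mu+2\rho_c+\omega}{\varpi_\alpha}<\ip{\tau+2\rho_c}{\varpi_\alpha}\]
for every eigenvalue $z$ of $T$. Proposition \ref{prop-lyapunov} gives a contradiction.

(b) There is a simple root $\alpha$ with $\ip{\tau}{\alpha^\vee}\ge1$ and $\ip{\tau}{\varpi_\alpha}>2|\varpi_\alpha|^2$. Then $|\tau|>2|\varpi_\alpha|$. By the minimality of $|\tau|$, the form is positive on the $K$-types in $E^*\otimes E$. Proposition \ref{prop-spectrum} gives
\[\operatorname{Re}z\le\ip{2\rho_c}{\varpi_\alpha}+2|\varpi_\alpha|^2<\ip{\tau+2\rho_c}{\varpi_\alpha},\]
and we conclude as before.
\end{proof}

\begin{example}
For spherical representations of $SL(n,\mathbb{C})$, part (a) gives the $K$-types $(1^k,0^{n-2k},(-1)^k)$ that appear in \cite{V86}. In types $B$, $C$ and $D$, it gives $K$-types whose coordinates have absolute value at most $2$, whatever the rank.

In type $E_8$, the numbers $\ip{\varpi_i}{\varpi_j}$ are positive, and are the entries of the inverse Cartan matrix. For $i\ne j$, the inequality $\ip{\varpi_i}{\varpi_j}\le\min(|\varpi_i|^2,|\varpi_j|^2)$ holds only for the pairs $\{1,7\}$, $\{1,8\}$, $\{2,7\}$ and $\{3,6\}$, and each time it is an equality. So by (b), the unitarity of a spherical representation of $E_8(\mathbb{C})$ is decided by the trivial $K$-type and the twenty $K$-types
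\[\varpi_i,\quad 2\varpi_i\quad(1\le i\le8),\qquad\varpi_1+\varpi_7,\quad\varpi_1+\varpi_8,\quad\varpi_2+\varpi_7,\quad\varpi_3+\varpi_6.\]
\end{example}

\subsection{Reduction to small lowest $K$-types}
We recall some standard facts (see \cite{SV80}, \cite{V86} and \cite{B89}). The irreducible modules are the $J(\mu,\nu)$, with $\mu$ a dominant highest weight and $\nu$ a continuous parameter. The lowest $K$-type of $J(\mu,\nu)$ is $\mu$. It is Hermitian if and only if some Weyl group element fixing $\mu$ sends $\nu$ to minus its complex conjugate.

Let $L$ be a standard Levi subgroup whose roots include all those orthogonal to $\mu$, and let $J_L(\mu,\nu)$ be the $L$-module with the same parameter. Then $J(\mu,\nu)$ is a subquotient of the module parabolically induced from $J_L(\mu,\nu)$, and one of the two is Hermitian if and only if the other is. The bottom layer theorem says the following. If an $L\cap K$-type of $J_L(\mu,\nu)$ has a highest weight $\tau$ that is dominant for $K$, then the $K$-type $\tau$ occurs in $J(\mu,\nu)$ with the same multiplicity and signature.

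Let $N_G$ be the largest coefficient of the highest root:
\[\begin{array}{c|ccccc}
\text{type}&A&B,C,D&G_2,E_6&F_4,E_7&E_8\\\hline
N_G&1&2&3&4&6
\end{array}\]

\begin{lemma}\label{lem-N}
Let $\omega_1$ be the weight $\omega$ of a connected proper subdiagram of the Dynkin diagram, regarded as a combination of its simple roots. Then $-\ip{\omega_1}{\alpha^\vee}\le N_G$ for every simple root $\alpha$ outside the subdiagram.
\end{lemma}
\begin{proof}
At most one root $\beta$ of the subdiagram is adjacent to $\alpha$. The number in question is $-\ip{\beta}{\alpha^\vee}$ times the coefficient of $\beta$ in \eqref{eq-table}.

In type $A$ this is at most $1$. In types $B$, $C$ and $D$, the root $\beta$ is an end node of a subdiagram of type $A$, or is joined to $\alpha$ by a single bond and has coefficient $2$. So the number is at most $2$. In the exceptional types, the cases in which it exceeds $2$ are the following, where we list the subdiagram and the number.
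\[\begin{array}{c|l}
G_2&A_1:3\\
F_4&C_3:3,\quad B_3:4\\
E_6&A_5,D_5:3\\
E_7&A_5,A_6,D_5:3,\quad D_6,E_6:4\\
E_8&A_5,A_6,A_7,D_5:3,\quad D_6,E_6:4,\quad D_7:5,\quad E_7:6
\end{array}\]
\end{proof}

\begin{theorem}\label{thm-reduction}
Let $G$ be a complex simple group. Let $L$ be a standard Levi subgroup such that $\ip{\mu}{\alpha^\vee}\ge N_G$ for every simple root $\alpha$ outside $L$. Then $J(\mu,\nu)$ is unitary if and only if $J_L(\mu,\nu)$ is unitary.
\end{theorem}
\begin{proof}
If $J_L(\mu,\nu)$ is unitary, then so is the induced module, and hence so is $J(\mu,\nu)$.

Conversely, suppose that $J(\mu,\nu)$ is unitary and $J_L(\mu,\nu)$ is not. The latter is Hermitian. On the derived group of $L$, it is an outer tensor product of Hermitian modules for the simple factors, and the module for some factor $L_1$ is not unitary. Apply Theorem \ref{thm-complex}(a) to $L_1$, and use the lowest $K$-types of the other factors. We find that the form on $J_L(\mu,\nu)$ is indefinite on a set of $L\cap K$-types with highest weights
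\[\tau=\mu+\omega_1-\kappa,\]
where $\omega_1$ is the weight $\omega$ of $L_1$, and $\kappa$ is a nonnegative combination of simple roots of $L_1$.

For a simple root $\alpha$ outside $L$, we have $\ip{\kappa}{\alpha^\vee}\le0$. So Lemma \ref{lem-N} gives $\ip{\tau}{\alpha^\vee}\ge0$. All these $\tau$ are therefore dominant for $K$. By the bottom layer theorem, the form on $J(\mu,\nu)$ is indefinite, which is a contradiction.
\end{proof}

For a complex group, the value of $\lambda_a(\mu)$ on a simple coroot of $\fg$ is $\frac12\ip{\mu}{\alpha^\vee}$. So a Hermitian module with real infinitesimal character is fundamental exactly when $\ip{\mu}{\alpha^\vee}\le2$ for all simple roots $\alpha$. Taking $L$ to be generated by these roots, we obtain:

\begin{corollary}
Let $G$ be a complex simple group, not of type $F_4$, $E_7$ or $E_8$. An irreducible Hermitian module $J(\mu,\nu)$ with real infinitesimal character is unitary if and only if the associated fundamental module $J_L(\mu,\nu)$ is unitary.
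\end{corollary}

We do not know whether $N_G$ can be replaced by $3$ in the three remaining types.

\section{Special Unipotent Representations}\label{sec-unip}
Let $G$ again be any connected group. Following \cite{V84}, a module $X$ with real infinitesimal character $\Lambda$ is called {\bf weakly unipotent} if, for every finite-dimensional $\fg$-module $E$, no composition factor of $X\otimes E$ has an infinitesimal character shorter than $\Lambda$.

\begin{theorem}\label{thm-unip}
Every irreducible, Hermitian, weakly unipotent $(\fg,K)$-module is fundamental.
\end{theorem}
\begin{proof}
Let $\mu$ be a lowest $K$-type, and suppose that the set $S$ of simple roots with $\ip{\lambda_a(\mu)}{\alpha^\vee}>1$ is not empty. The weight $\xi=\sum_{\alpha\in S}\varpi_\alpha$ is $\theta$-fixed, and it is removable from $\mu$ by Lemma \ref{lem-removable}(a). Since $\mu$ is lowest, Lemma \ref{lem-removable}(b) shows that $U(\mu-\xi)$ consists of the single nonzero block $(\mu,\xi)$.

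The Cartan involution acts on $E_\xi^*$. Its action on the second factor of $X\otimes E_\xi^*$ is scalar on this block, and anticommutes with $T_\fp$. So $T_\fp=0$ on $U(\mu-\xi)$, and $T$ acts there by $\ip{\lambda_a(\mu)+\rho}{\xi}$.

Let $\Lambda'$ be the infinitesimal character of a composition factor of $X\otimes E_\xi^*$ containing the $K$-type $\mu-\xi$. By \eqref{eq-casimir}, $2T$ acts on this factor by $|\Lambda|^2-|\Lambda'|^2+|\xi|^2+2\ip{\rho}{\xi}$. Since $\lambda_a(\mu)-\xi$ is dominant,
\[|\Lambda|^2-|\Lambda'|^2=2\ip{\lambda_a(\mu)}{\xi}-|\xi|^2\ge|\xi|^2>0.\]
So $X$ is not weakly unipotent.
\end{proof}

Recall that $X$ is special unipotent, attached to a nilpotent orbit $\cO^\vee$ of the dual Lie algebra, if its annihilator is the maximal ideal with infinitesimal character $h^\vee/2$ \cite{BV85}.

\begin{corollary}
Every special unipotent representation of $U(p,q)$ is fundamental.
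\end{corollary}
\begin{proof}
Such a representation $X$ is Hermitian, because its infinitesimal character is real and $U(p,q)$ has equal rank. We recall the standard argument showing that it is weakly unipotent.

In type $A$, the orbit $\cO^\vee$ is principal in a Levi subalgebra. So $h^\vee/2$ is conjugate to the half sum $\rho_{\mathfrak{l}}$ of the positive roots of a Levi subalgebra $\mathfrak{l}\subset\fg$. Let $M$ be the scalar generalized Verma module for $\mathfrak{l}$ with parameter $\rho_{\mathfrak{l}}$. Since there is only one maximal ideal with a given infinitesimal character, $\operatorname{Ann}X\supset\operatorname{Ann}M$. Hence $\operatorname{Ann}(X\otimes E)\supset\operatorname{Ann}(M\otimes E)$, and every infinitesimal character of $X\otimes E$ occurs in $M\otimes E$.

The infinitesimal characters of $M\otimes E$ are of the form $\rho_{\mathfrak{l}}+\eta$, with $\eta$ dominant for $\mathfrak{l}$. None of them is shorter than $\rho_{\mathfrak{l}}$. So Theorem \ref{thm-unip} applies.
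\end{proof}

\end{document}
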